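\documentclass[11pt,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cell}{\mathsf{C}}
\newcommand{\up}{\nearrow}
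\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Un}{\textstyle\int}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ar}{Ar}

\title{A necessary and sufficient Theorem A\\ for marked 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abell\'an Garc\'ia and Stern gave conditions on lax slices under which a functor of marked 2-categories induces an equivalence of $(\infty,1)$-localizations. These conditions characterize marked cofinality, and they are not necessary for the conclusion. We replace lax slices by slices of zigzags and obtain a criterion which is both necessary and sufficient. It holds for $(\infty,2)$-categories and for localizations at arbitrary classes of 1- and 2-morphisms, and it comes with a marked Theorem B. We also determine when the length of the zigzags can be bounded. Five arrows suffice if the target is a model category with functorial factorizations, whereas no finite length suffices for a certain poset with 17 elements.
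\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Towards a converse of Theorem A}

Quillen's Theorem A \cite{Q} detects weak homotopy equivalences of categories by means of slices. Abell\'an Garc\'ia and Stern \cite{AS} extended it to 2-categories with a class of marked 1-morphisms. The classifying space of $\bC$ is then replaced by the $(\infty,1)$-category $L\bC$ obtained by inverting the marked 1-morphisms and all 2-morphisms. Their Theorem A$^\dagger$ says that a marking-preserving functor $F\colon\bC\to\bD$ induces an equivalence $LF\colon L\bC\to L\bD$, provided that its localized lax slices have suitable initial objects.

They conjectured that this hypothesis characterizes marked cofinal functors. The conjecture was proved for $(\infty,2)$-categories in \cite[Theorem 3.31]{AS2}, following the $(\infty,1)$-categorical case \cite{Ab1}. There the hypothesis takes the form that $F$ induces equivalences on localized lax slices. A model-independent treatment is given in \cite[\S5.5]{AHM}, and cofinality for $(\infty,\infty)$-categories is treated in \cite{Lou} and \cite[Theorem 3.4.12]{GH}.

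These results are sharp for colimits, but not for localizations. If the arrow of $[1]$ is marked, then $\{0\}\to[1]$ induces an equivalence on localizations, and yet one of its slices is empty. A slice only records arrows $d\to F(c)$, while the morphisms of a localization are zigzags.

We therefore introduce the \emph{$n$-th zigzag slice} $\bC^n_{d\up}$. Its objects consist of an object $c\in\bC$ and a diagram
\[
d\longrightarrow a_1\xleftarrow{\ \sim\ } b_1\longrightarrow a_2\xleftarrow{\ \sim\ }\cdots\longrightarrow a_n\xleftarrow{\ \sim\ }b_n\longrightarrow F(c)
\]
whose backward arrows are marked. A 1-morphism consists of $u\colon c\to c'$ and a ladder with outer rungs $\id_d$ and $F(u)$. The inner rungs are arbitrary, the squares on backward arrows commute, and the squares on forward arrows are filled by 2-morphisms. It is marked when $u$ is marked. For $n=0$ this is the lax slice, with a larger marking than in \cite{AS}. Inserting identities gives functors $\bC^n_{d\up}\to\bC^{n+1}_{d\up}$, whose colimit we call $\bC^\omega_{d\up}$.

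\begin{theorem}\label{thm:intro}
Let $F\colon\bC\to\bD$ be a functor of marked $(\infty,2)$-categories. The following are equivalent.
\begin{enumerate}
\item[(a)] $LF\colon L\bC\to L\bD$ is an equivalence.
\item[(b)] For some $0\le n\le\omega$, the functor $L(\bC^n_{d\up})\to L(\bD^n_{d\up})$ is an equivalence for every $d\in\bD$.
\item[(c)] For some $0\le n\le\omega$, the following three conditions hold.
\begin{enumerate}
\item[1.] For every $d\in\bD$, some zigzag is initial in $L(\bC^n_{d\up})$ and has invertible composite in $L\bD$.
\item[2.] For every $c\in\bC$, the identity zigzag of $F(c)$ is initial in $L(\bC^n_{F(c)\up})$.
\item[3.] For every marked $b\to d$, the functor $L(\bC^n_{d\up})\to L(\bC^n_{b\up})$ preserves initial objects.
\end{enumerate}
\end{enumerate}
When they hold, (b) and (c) hold with $n=\omega$.
\end{theorem}

The hypotheses of \cite{AS} imply (c) with $n=0$, and those of \cite{AS2} imply (b) with $n=0$. Condition (b) becomes strictly weaker each time $n$ increases.

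We deduce this from Theorem \ref{thm:A}, which is more general in two respects. It applies to a triangle $\bC\to\bE\to\bD$, with slices taken over $\bD$. It also lets us choose which 2-morphisms are inverted, so it detects equivalences of $(\infty,2)$-categorical localizations as well.

\subsection*{Applications}

The proof identifies the localized zigzag slices for every $F$. This gives a marked Theorem B (Theorem \ref{thm:B}): $L(\bC^\omega_{d\up})$ is always the lax slice of $LF$ under $d$. The same holds at a finite level exactly when the marked 1-morphisms of $\bD$ act by equivalences at that level.

One would like a criterion with $n$ finite. In general there is none within this hierarchy, even for finite posets. Theorem \ref{thm:depth} says exactly over which $\bD$ a given finite level is necessary and sufficient for all triangles. It has the following concrete companion, proved in Section \ref{sec:bounded}.

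\begin{theorem}\label{thm:introbounded}
\begin{enumerate}
\item If $\bD$ is a model category with functorial factorizations, marked by its weak equivalences, then $LF$ is an equivalence if and only if (b) holds with $n=2$.
\item There is a contractible poset $\bD$ with 17 elements, all arrows marked, and a functor $\ast\to\bD$ for which (b) fails at every finite level.
\end{enumerate}
\end{theorem}

We do not treat localizations which retain non-invertible cells of dimension three or more.

\subsection*{Relation to earlier work}

Zigzags are a classical tool here. For 1-categories with all arrows marked, Evrard \cite{Ev} modelled homotopy fibres by zigzags of unbounded length (see also \cite{Sh}), and Dwyer, Kan and Smith \cite[\S6]{DKS} gave Theorems B$_n$ for bounded length. Barwick and Kan \cite{BK} extended the latter to homotopy pullbacks of relative categories. Our levels are modelled on theirs, and Theorem \ref{thm:three} is a counterpart of their result on three-arrow calculi. Theorem B with all cells marked is due to Cegarra \cite{Ceg} for 2-categories, to Ara \cite{Ara} for strict $\omega$-categories, and to Gepner and Heine \cite{GH} for $(\infty,\infty)$-categories.

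For $\bC=\ast$, Theorem \ref{thm:B} is a zigzag formula for the hom-categories of $L\bD$, and we make no claim to originality for formulas of this kind. They go back to Dwyer and Kan \cite{DK}. Versions for $\infty$-categories are in \cite{MG,AC}, and Abell\'an \cite{Ab2} derives one from free bifibrations of $(\infty,2)$-categories. The operator $T$ of Section \ref{sec:zigzag} is a variant of the plus-construction of Anel and Leena Subramaniam \cite{ALS}. The use of free fibrations to study lax slices comes from \cite{AS2,AHM}. The contribution of this paper is the criterion for arbitrary marked and decorated $(\infty,2)$-categories, the accompanying Theorem B, and the analysis of the finite levels.

\section{Preliminaries}

\subsection{2-categories and localizations}

\begin{notation}
From now on \emph{2-category} means small $(\infty,2)$-category. We write $\cell_0,\cell_1,\cell_2$ for the free object, 1-morphism and 2-morphism. The functors $\Map(\cell_k,-)$ jointly detect equivalences of 2-categories. Whiskering is denoted by $*$. Large examples are handled by enlarging the universe.
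\end{notation}

\begin{definition}
A \emph{decorated 2-category} \cite{AHM} is a 2-category with classes of 1-morphisms and of 2-morphisms, both called \emph{marked}. We require that these contain the invertible cells and are invariant under equivalence, and that marked 2-morphisms are stable under whiskering. A \emph{decorated functor} preserves marked cells.

The \emph{localization} $\gamma\colon\bA\to L\bA$ is the universal functor which inverts the marked cells. It is a pushout of copies of $\cell_k\to\cell_{k-1}$, and it is essentially surjective.
\end{definition}

A \emph{marked 2-category} is a decorated 2-category in which every 2-morphism is marked. In this case $L\bA$ is the $(\infty,1)$-localization of \cite{AS,AS2}.

\subsection{Presheaves and fibrations}

Let $\PSh(\bB)$ be the $\infty$-category of functors from $\bB^{\op}$ (1-morphisms reversed) to the 2-category of 2-categories. It is presentable, and its limits and colimits are computed objectwise. The Yoneda lemma gives $\Map(\bB(-,b)\times\bX,Q)\simeq\Map(\bX,Q(b))$ for every 2-category $\bX$; see \cite{Hin}.

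\begin{lemma}\label{lem:objectwise}
Let $X\in\PSh(\bB)$. Suppose that each $X(b)$ is decorated and that the transition functors are decorated. Then there is a map $X\to LX$ which is objectwise the localization. It identifies $\Map(LX,Q)$ with the space of those maps $X\to Q$ which objectwise invert the marked cells.
\end{lemma}

\begin{proof}
Each marked $k$-cell $e$ of $X(b)$ gives a map $\bB(-,b)\times\cell_k\to X$. Form the pushout along all the maps $\bB(-,b)\times\cell_k\to\bB(-,b)\times\cell_{k-1}$. The universal property follows from the Yoneda lemma. A cell in a functor 2-category is invertible exactly when its components are. Hence, at $b'$, this pushout universally inverts the cells $v^*e$ for $v\colon b'\to b$. These are the marked cells of $X(b')$.
\end{proof}

By a \emph{fibration} we mean a $(1,0)$-fibration in the sense of \cite{AHM}. Thus 1-morphisms have cartesian lifts, the functors on hom-categories are cocartesian fibrations, and cocartesian 2-morphisms are stable under whiskering. A \emph{map of fibrations} preserves cartesian 1-morphisms and cocartesian 2-morphisms.

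\begin{theorem}[Straightening, \cite{AS3,Nui}]\label{thm:st}
There is an equivalence $Q\mapsto\Un Q$ from $\PSh(\bB)$ to the $\infty$-category of fibrations over $\bB$. It carries restriction to base change.
\end{theorem}

A 1-morphism $x\to y$ of $\Un Q$ over $v$ amounts to a 1-morphism $x\to v^*y$ in the fibre, and it is cartesian when the latter is invertible. Cocartesian transport along $\beta\colon v\Rightarrow v'$ is composition with $Q(\beta)_y\colon v^*y\to v'^*y$. In particular:
\begin{itemize}
\item[($\star$)] If $Q(\beta)$ is invertible, a cocartesian 2-morphism over $\beta$ with cartesian source has cartesian target.
\end{itemize}

\subsection{Lax slices and functoriality}

Let $\Ar(\bD)$ be the oplax arrow 2-category. For $p\colon\bB\to\bD$ and $G\colon\bA\to\bD$ put
\[
p\dn G=\bB\times_{\bD}\Ar(\bD)\times_{\bD}\bA .
\]
Its objects are triples $(b,f,a)$ with $f\colon pb\to Ga$. The hom-category from $(b,f,a)$ to $(b',f',a')$ is the comma $\infty$-category of triples
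\[
(v,u,\beta),\qquad v\colon b\to b',\quad u\colon a\to a',\quad \beta\colon Gu\circ f\Rightarrow f'\circ pv .
\]
We write its morphisms as $(\nu,\mu)$, with $\nu$ in $\bB$ and $\mu$ in $\bA$. When $p$ picks out an object $d$, we obtain the \emph{lax slice} $\bA_{d\up}$.

\begin{theorem}[Free fibrations, {\cite[Theorem 3.17]{AS2}, \cite{AHM}}]\label{thm:free}
The projection $\id\dn G\to\bD$ is a fibration. A 1-morphism $(v,u,\beta)$ is cartesian exactly when $u$ and $\beta$ are invertible, and $(\nu,\mu)$ is cocartesian exactly when $\mu$ is invertible.

Let $\iota\colon\bA\to\id\dn G$ be $a\mapsto(Ga,\id,a)$. For every fibration $\bX\to\bD$, restriction along $\iota$ is an equivalence from the space of maps of fibrations $\id\dn G\to\bX$ to the space of functors $\bA\to\bX$ over $\bD$.
\end{theorem}

This fibration straightens to $d\mapsto\bA_{d\up}$. A 1-morphism of $\bD$ acts by precomposition. A 2-morphism $\nu$ acts at an object $(f,a)$ by the 1-morphism $(\id,\id_a,f*\nu)$. The projection $p\dn G\to\bB$ is the base change along $p$, and its cartesian and cocartesian cells have the same description.

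We now fix a decorated 2-category $\bD$. A \emph{2-category over $\bD$} is a decorated 2-category $\bA$ with a functor $G\colon\bA\to\bD$, which \emph{need not} preserve marked cells. Morphisms between these are decorated functors over $\bD$.

\begin{definition}\label{def:marking}
We decorate $p\dn G$, and in particular $\bA_{d\up}$, as follows. A 1-morphism $(v,u,\beta)$ is marked if $u$ is marked in $\bA$ and $\beta$ is marked in $\bD$. A 2-morphism $(\nu,\mu)$ is marked if $\mu$ is marked in $\bA$. No condition is placed on $v$ or $\nu$.
\end{definition}

\section{Fibrations and sections}

In this section we give the localized slices a universal property. It is a variant of the one underlying \cite{AS2,AHM}. Our marking is different, so we include the proof.

\begin{definition}
Let $\cP\subset\PSh(\bD)$ be the full subcategory of presheaves which invert the marked 2-morphisms. An object of $\cP$ is \emph{local} if it also inverts the marked 1-morphisms. A map in $\cP$ is a \emph{local equivalence} if $\Map(-,Q)$ inverts it for every local $Q$.
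\end{definition}

Let $\bD'$ be the localization of $\bD$ at the marked 2-morphisms. Restriction identifies $\PSh(\bD')$ with $\cP$, and $\PSh(L\bD)$ with the local presheaves. Both subcategories are closed under limits, colimits, and objectwise products and powers with a fixed 2-category.

For $\bA$ over $\bD$, Lemma \ref{lem:objectwise} gives a presheaf
\[
P_{\bA}(d)=L(\bA_{d\up}).
\]
It belongs to $\cP$, because $(\id,\id_a,f*\nu)$ is marked whenever $\nu$ is.

\begin{definition}
Let $Q\in\cP$. A lift $\bA\to\Un Q$ of $G$ is \emph{marked} if it sends marked 1-morphisms to cartesian ones and marked 2-morphisms to cocartesian ones. We write $\Gamma(\bA,Q)$ for the space of marked lifts.
\end{definition}

\begin{lemma}\label{lem:comma}
Let $p,q\colon\bB\to\bD$ be functors, and regard $p\dn G$ as lying over $\bD$ through $p\dn G\to\bB\xrightarrow{q}\bD$. A lift $p\dn G\to\Un Q$ is marked if and only if it defines a map of fibrations $p\dn G\to\Un q^*Q$ over $\bB$ which inverts the marked cells of every fibre. Consequently
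\[
\Gamma(p\dn G,Q)\simeq\Map_{\PSh(\bB)}(p^*P_{\bA},q^*Q),
\]
naturally in $\bA$ and $Q$, and compatibly with base change in $\bB$.
\end{lemma}

\begin{proof}
The cartesian 1-morphisms and cocartesian 2-morphisms of $p\dn G$ are marked. A cartesian or cocartesian cell lying in a fibre is invertible. This proves the ``only if'' part.

Conversely, a marked 1-morphism $(v,u,\beta)$ factors as the marked 1-morphism $(\id,u,\beta)$ of a fibre followed by the cartesian 1-morphism $(v,\id,\id)$. A marked 2-morphism $(\nu,\mu)$ factors as the cocartesian $(\nu,\id)$ followed by $(\id,\mu)$. The latter is a marked 2-morphism of a fibre, whiskered with a cartesian 1-morphism. So a map of fibrations which inverts the marked cells of the fibres is a marked lift.

The last claim follows from Theorem \ref{thm:st} and Lemma \ref{lem:objectwise}.
\end{proof}

\begin{proposition}\label{prop:universal}
For $Q\in\cP$, restriction along $\iota$ gives an equivalence
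\[
\Map(P_{\bA},Q)\simeq\Gamma(\id\dn G,Q)\xrightarrow{\ \simeq\ }\Gamma(\bA,Q),
\]
natural in $\bA$ and $Q$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\id\dn G\to\Un Q$ be a map of fibrations and put $\sigma=\varphi\iota$. By Theorem \ref{thm:free} and Lemma \ref{lem:comma}, it suffices to show that $\varphi$ is marked if and only if $\sigma$ is. One direction holds because $\iota$ is decorated. Assume that $\sigma$ is marked. We must show that $\varphi$ inverts the marked cells of the fibre over each $d$.

Let $x=(d,f,a)$ and $x'=(d,f',a')$. There are cartesian 1-morphisms $\kappa=(f,\id,\id)\colon x\to\iota a$ and $\kappa'=(f',\id,\id)\colon x'\to\iota a'$. The hom-category from $x$ to $\iota a'$ consists of triples $(v,u,\beta\colon Gu\circ f\Rightarrow v)$. Its projection to $\bA(a,a')$ has the left adjoint $u\mapsto\iota(u)\kappa=(Gu\circ f,u,\id)$, with counit $(\beta,\id_u)$. So each 1-morphism $e=(\id,u,\beta)\colon x\to x'$ comes with a cocartesian 2-morphism
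\[
\lambda_e\colon\iota(u)\,\kappa\Rightarrow\kappa'e
\]
over $\beta$, natural in $e$.

Suppose that $e$ is marked. Then $\sigma(u)\varphi(\kappa)$ is cartesian and $Q(\beta)$ is invertible. Applying ($\star$) to $\varphi(\lambda_e)$ shows that $\varphi(\kappa')\varphi(e)$ is cartesian. Hence $\varphi(e)$ is cartesian. It lies in a fibre, so it is invertible.

Now let $\alpha=(\id,\mu)\colon e\Rightarrow e_1$ be a marked 2-morphism of the fibre. Naturality of $\lambda$ gives
\[
\bigl(\varphi(\kappa')*\varphi(\alpha)\bigr)\circ\varphi(\lambda_e)\simeq\varphi(\lambda_{e_1})\circ\bigl(\sigma(\mu)*\varphi(\kappa)\bigr).
\]
Both factors on the right are cocartesian, and so is $\varphi(\lambda_e)$. Thus $\varphi(\kappa')*\varphi(\alpha)$ is cocartesian. It lies over an identity, so it is invertible. Since $\varphi(\kappa')$ is cartesian and $\varphi(\alpha)$ lies over an identity, $\varphi(\alpha)$ is invertible.
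\end{proof}

\section{Zigzag slices}\label{sec:zigzag}

\subsection{Constructing the slices}

\begin{construction}
Let $\bW\subset\Fun([1],\bD)$ be the full sub-2-category on the marked 1-morphisms. Its 1-morphisms are arbitrary commutative squares. Let $s,t\colon\bW\to\bD$ be the source and target functors, and let $i\colon\bD\to\bW$ send $d$ to $\id_d$. The adjunctions between $[0]$ and $[1]$ induce adjunctions
\[
t\dashv i\dashv s,\qquad ti\simeq\id\simeq si .
\]
The tautological transformation $\tau\colon s\Rightarrow t$ has marked components and restricts to the identity along $i$.

For $\bA$ over $\bD$, put $Z\bA=s\dn G$. We decorate it as in Definition \ref{def:marking}, and regard it as lying over $\bD$ through $s\dn G\to\bW\xrightarrow{t}\bD$. Its objects are diagrams $a\xleftarrow{\sim}b\to G(z)$, and such a diagram lies over $a$. There is a natural morphism over $\bD$
\[
j\colon\bA\xrightarrow{\ \iota\ }\id\dn G\longrightarrow s\dn G=Z\bA ,
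\]
in which the second functor is the base change of $i$.
\end{construction}

\begin{definition}
For $n<\omega$, the \emph{$n$-th zigzag slice} is $\bA^n_{d\up}=(Z^n\bA)_{d\up}$. We let $\bA^\omega_{d\up}$ be the colimit of these along the morphisms $j\colon Z^n\bA\to Z(Z^n\bA)$. A cell of the colimit is marked if it comes from a marked cell at a finite stage.
\end{definition}

For marked 2-categories this unwinds to the description in the introduction. The universal property of localization shows that $L(\bA^\omega_{d\up})$ is the colimit of the $L(\bA^n_{d\up})$.

\subsection{The zigzag operator}

The functor $t^*\colon\cP\to\PSh(\bW)$ preserves limits and colimits, so it has a left adjoint $t_!$.

\begin{definition}
Put $T=t_!s^*\colon\cP\to\cP$, so that
\[
\Map(TP,Q)\simeq\Map_{\PSh(\bW)}(s^*P,t^*Q).
\]
Let $\theta_P\colon P\to TP$ be the map which corepresents the restriction
\begin{equation}\label{eq:restrict}
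i^*\colon\Map_{\PSh(\bW)}(s^*P,t^*Q)\longrightarrow\Map(P,Q).
\end{equation}
Let $T^\omega P$ be the colimit of the maps $\theta_{T^nP}\colon T^nP\to T^{n+1}P$.
\end{definition}

\begin{proposition}\label{prop:step}
There is a natural equivalence $P_{Z\bA}\simeq TP_{\bA}$ under which $j$ induces $\theta$. Hence $L(\bA^n_{d\up})\simeq(T^nP_{\bA})(d)$ for all $n\le\omega$, naturally in $\bA$ and $d$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:universal} to $Z\bA$, and Lemma \ref{lem:comma} with $p=s$ and $q=t$. For $Q\in\cP$ we get
\[
\Map(P_{Z\bA},Q)\simeq\Gamma(s\dn G,Q)\simeq\Map(s^*P_{\bA},t^*Q)\simeq\Map(TP_{\bA},Q).
\]
By compatibility with base change, restriction along $\id\dn G\to s\dn G$ corresponds to \eqref{eq:restrict}. Further restriction along $\iota$ is the equivalence of Proposition \ref{prop:universal} for $\bA$. So $j$ induces $\theta$.
\end{proof}

\begin{proposition}\label{prop:T}
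Let $P\in\cP$.
\begin{enumerate}
\item $T$ preserves colimits, and $T(P\times\bX)\simeq TP\times\bX$ naturally in $P$ for every 2-category $\bX$.
\item $\theta_P$ is a local equivalence. If $P$ is local, then $\theta_P$ is an equivalence.
\item $T^\omega P$ is local.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both $s^*$ and $t_!$ preserve colimits. Both $T(P\times\bX)$ and $TP\times\bX$ corepresent $Q\mapsto\Map(s^*P,t^*Q^{\bX})$.

(2) The adjunctions $t\dashv i\dashv s$ induce adjunctions $t^*\dashv i^*\dashv s^*$ on presheaves, with $i^*t^*\simeq\id\simeq i^*s^*$. Hence $s^*$ and $t^*$ are fully faithful.

If $Q$ is local, then $\tau^*\colon t^*Q\to s^*Q$ is an equivalence. It identifies \eqref{eq:restrict} with $i^*\colon\Map(s^*P,s^*Q)\to\Map(P,Q)$, which is an equivalence. If instead $P$ is local, then $\tau^*\colon t^*P\to s^*P$ identifies \eqref{eq:restrict} with $i^*\colon\Map(t^*P,t^*Q)\to\Map(P,Q)$. This is an equivalence for every $Q\in\cP$.

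(3) Let $\psi\colon s^*P\to t^*TP$ be the unit, so that $i^*\psi=\theta_P$. Let $w\colon b\to a$ be marked. In $\bW$, the morphism $i(w)$ factors as $i(b)\to w\to i(a)$. Evaluating $\psi$ on this factorization gives a commutative diagram
\[
\begin{tikzcd}
P(a)\ar[r,"w^*"]\ar[d,"\theta"'] & P(b)\ar[r,equal]\ar[d,"\psi_w"] & P(b)\ar[d,"\theta"]\\
TP(a)\ar[r,equal] & TP(a)\ar[r,"w^*"'] & TP(b).
\end{tikzcd}
\]
Its outer rectangle is the naturality square of $\theta$ at $w$. View this square as a morphism $P(w)\to TP(w)$ in the arrow category of 2-categories. The diagram factors it through the identity arrow of $TP(a)$.

Apply this to each $T^nP$. Every map in the sequence $P(w)\to TP(w)\to T^2P(w)\to\cdots$ then factors through an invertible arrow. By cofinality, $T^\omega P(w)$ is a colimit of invertible arrows, so it is invertible.
\end{proof}

\section{The main theorem}

We can now state and prove the general form of the criterion.

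\begin{theorem}[Theorem A]\label{thm:A}
Let $\bC\xrightarrow{H}\bE\to\bD$ be decorated functors. For $0\le n\le\omega$, consider the condition
\begin{itemize}
\item[$(\mathrm A_n)$] $L(\bC^n_{d\up})\to L(\bE^n_{d\up})$ is an equivalence for every $d\in\bD$.
\end{itemize}
Then
\[
(\mathrm A_0)\Longrightarrow(\mathrm A_1)\Longrightarrow\cdots\Longrightarrow(\mathrm A_\omega)\iff LH\colon L\bC\to L\bE\text{ is an equivalence}.
\]
\end{theorem}

We first compute the localized zigzag slices. For a decorated functor $F\colon\bC\to\bD$, write $(L\bC)_{d\up}$ for the lax slice of $LF$ under $\gamma(d)$.

\begin{theorem}[Theorem B]\label{thm:B}
Let $F\colon\bC\to\bD$ be a decorated functor. For $n\le\omega$ there are functors
\[
\varepsilon^n_d\colon L(\bC^n_{d\up})\longrightarrow(L\bC)_{d\up},
\]
natural in $d$ and $\bC$, which send a zigzag to its composite in $L\bD$.
\begin{enumerate}
\item $\varepsilon^\omega_d$ is an equivalence for every $d$.
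\item For $n<\omega$, the functors $\varepsilon^n_d$ are all equivalences if and only if every marked $b\to d$ induces an equivalence $L(\bC^n_{d\up})\to L(\bC^n_{b\up})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R_0\in\PSh(L\bD)$ be the straightening of $\id\dn LF\to L\bD$, and put $R=\gamma^*R_0$. Thus $R$ is local and $R(d)=(L\bC)_{d\up}$. The composite $\bC\to L\bC\xrightarrow{\iota}\id\dn LF$ inverts the marked cells, so it defines an element of $\Gamma(\bC,R)$. Let $\varepsilon^0\colon P_{\bC}\to R$ be the corresponding map.

We claim that $\varepsilon^0$ is a local equivalence. Let $Q=\gamma^*Q_0$ be local. Restriction along $\varepsilon^0$ is the composite
\[
\Map(R,Q)\simeq\Map(R_0,Q_0)\simeq\Map_{/L\bD}(L\bC,\Un Q_0)\longrightarrow\Gamma(\bC,Q)\simeq\Map(P_{\bC},Q),
\]
where the second equivalence is Theorem \ref{thm:free}. An element of $\Gamma(\bC,Q)$ is a functor $\bC\to\Un Q_0$ over $L\bD$ which sends marked cells to cartesian or cocartesian cells. The marked cells of $\bC$ lie over invertible cells of $L\bD$, so this condition says that they are inverted. The universal property of $L\bC$ now shows that the middle arrow is an equivalence. This proves the claim.

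By Proposition \ref{prop:T}(2), the map $P_{\bC}\to T^nP_{\bC}$ is a local equivalence for every $n\le\omega$. Hence $\varepsilon^0$ extends uniquely to a local equivalence $\varepsilon^n\colon T^nP_{\bC}\to R$. Since $R$ is local, $\varepsilon^n$ is an equivalence exactly when $T^nP_{\bC}$ is local. Both assertions follow from Propositions \ref{prop:step} and \ref{prop:T}(3).

It remains to describe $\varepsilon^n$ on objects. By construction $\varepsilon^0(f,c)=(\gamma f,\gamma c)$. By the proof of Proposition \ref{prop:T}(2), $\varepsilon^{n+1}$ is adjoint to $(\tau^*)^{-1}\circ s^*\varepsilon^n$. Let $z$ be a zigzag starting at $b$, and let $w\colon b\to a$ be marked. Then $\psi_w(z)$ is the zigzag obtained by prefixing $a=a\xleftarrow{w}b$ to $z$, and $\varepsilon^{n+1}$ sends it to $(w^*)^{-1}\varepsilon^n(z)$. Every zigzag of level $n+1$ has the form $f^*\psi_w(z)$, so the description follows by induction.
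\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:step}, $(\mathrm A_n)$ says that $T^n$ inverts $P_{\bC}\to P_{\bE}$. This gives the implications between the conditions $(\mathrm A_n)$.

By Theorem \ref{thm:B}, $(\mathrm A_\omega)$ says that $(L\bC)_{d\up}\to(L\bE)_{d\up}$ is an equivalence for every $d$. This functor is the base change of $LH$ along $(L\bE)_{d\up}\to L\bE$. So $(\mathrm A_\omega)$ holds if $LH$ is an equivalence.

For the converse, we observe that every cell of $L\bD$ lifts to the lax slice under its source object. An object $x$ lifts to $\id_x$. A 1-morphism $u\colon x\to y$ lifts to $(\id,u,\id)\colon\id_x\to u$. A 2-morphism $\mu\colon u\Rightarrow u_1$ lifts to a 2-morphism $(\id,u,\mu)\Rightarrow(\id,u_1,\id)$ between 1-morphisms $\id_x\to u_1$.

Since $\gamma$ is essentially surjective, every $k$-cell of $L\bE$ therefore lifts to some $(L\bE)_{d\up}$. Assume $(\mathrm A_\omega)$. The functor $\Map(\cell_k,-)$ preserves pullbacks, so every fibre of $\Map(\cell_k,L\bC)\to\Map(\cell_k,L\bE)$ is contractible. This holds for $k=0,1,2$, and hence $LH$ is an equivalence.
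\end{proof}

\section{Corollaries and applications}

We first return to marked 2-categories and derive the form of the criterion which uses initial objects. The proof that (c) implies (a) follows the strategy of \cite[\S4]{AS}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Theorem \ref{thm:A} with $\bE=\bD$ shows that (a) and (b) are equivalent, and that (a) implies (b) with $n=\omega$.

Assume (a). Theorem \ref{thm:B} gives $L(\bC^\omega_{d\up})\simeq(L\bD)_{d/}$, whose initial objects are the equivalences with source $d$. Marked 1-morphisms act by equivalences on these $\infty$-categories. So (c) holds with $n=\omega$.

Assume (c). Since all 2-morphisms are marked, $T^nP_{\bC}$ is a presheaf of $(\infty,1)$-categories on the $(\infty,1)$-category $\bD'$. Let $\mathcal X\to\bD'$ be the associated cartesian fibration. By condition 1 and \cite[Proposition 2.4.4.9]{HTT}, it has a section $\sigma$ whose values are initial in the fibres. By condition 3, $\sigma$ sends marked 1-morphisms to cartesian ones.

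The map $\varepsilon^n$ gives a functor $\mathcal X\to\id\dn LF$ over $\bD'\to L\bD$ which preserves cartesian morphisms. Its composite with $\sigma$ inverts the marked 1-morphisms, so it descends to a section of $\id\dn LF\to L\bD$. Such a section consists of a functor $G\colon L\bD\to L\bC$ and a transformation $\id\Rightarrow LF\circ G$. The transformation is invertible by condition 1.

Let $\bC'$ be obtained from $\bC$ by inverting all 2-morphisms. The map $P_{\bC}\to T^nP_{\bC}$ corresponds to a lift $\xi\colon\bC'\to\mathcal X$ of $F$, which sends $c$ to the identity zigzag of $F(c)$. By condition 2, both $\xi$ and $\sigma F$ are sections of $F^*\mathcal X\to\bC'$ with values in initial objects. They are therefore equivalent, again by \cite[Proposition 2.4.4.9]{HTT}. Composing with $\mathcal X\to\id\dn LF\to L\bC$ gives $\gamma\simeq G\circ LF\circ\gamma$. Thus $G\circ LF\simeq\id$, and $LF$ is an equivalence.
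\end{proof}

Next we compare level $0$ with the earlier criteria. In \cite{AS,AS2}, a 1-morphism $(\id,u,\beta)$ of a lax slice is marked only if $u$ is marked and $\beta$ is \emph{invertible}. Write $P^{\min}_{\bC}(d)$ for the resulting $(\infty,1)$-localization. The main theorem of \cite{AS} uses the other orientation of $\beta$. One passes between the two by reversing all 2-morphisms, which does not change $(\infty,1)$-localizations. The strict and $(\infty,2)$-categorical slices are compared in \cite{AS2}.

\begin{corollary}\label{cor:old}
Let $F\colon\bC\to\bD$ be a functor of marked 2-categories.
\begin{enumerate}
\item The hypotheses of \cite[\S4]{AS} imply condition (c) of Theorem \ref{thm:intro} with $n=0$.
\item If $P^{\min}_{\bC}\to P^{\min}_{\bD}$ is an equivalence, which is the criterion of \cite{AS2}, then $(\mathrm A_0)$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
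(1) These hypotheses are as follows. For each $d$, some $g_d\colon d\to F(c)$ is initial in both $P^{\min}_{\bC}(d)$ and $P^{\min}_{\bD}(d)$. Every marked $d\to F(c)$ is initial in $P^{\min}_{\bC}(d)$. Marked 1-morphisms of $\bD$ act on $P^{\min}_{\bC}$ by functors preserving initial objects.

Now $P_{\bC}(d)$ is a localization of $P^{\min}_{\bC}(d)$. Localizations are coinitial \cite[Proposition 7.1.10]{Cis}, so they preserve initial objects. Moreover $\id_d$ is initial in $P^{\min}_{\bD}(d)$ by \cite[\S4]{AS}. Thus $g_d$ is equivalent to $\id_d$ there, and so it is invertible in $L\bD$. The three conditions follow.

(2) Apply Proposition \ref{prop:universal} with only the invertible 2-morphisms of the base marked. It shows that $P^{\min}_{\bC}$ corepresents $\Gamma(\bC,-)$ on all of $\PSh(\bD)$. Hence $P_{\bC}$ is the reflection of $P^{\min}_{\bC}$ into $\cP$, naturally in $\bC$.
\end{proof}

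\begin{example}
The converse of (2) fails. For a category $K$, let $\Sigma K$ be the 2-category with objects $0,1$ whose only non-trivial hom-category is $\Sigma K(0,1)=K$. Mark the identity 1-morphisms and all 2-morphisms. The functor $\Sigma\{1\}\to\Sigma[1]$ induces an equivalence on localizations, because $[1]$ is weakly contractible. Every object of $\cP$ is local here, so $(\mathrm A_0)$ holds by Theorem \ref{thm:B}. But the functor is not marked cofinal. Indeed, $\Sigma K\to\Sigma K'$ is marked cofinal exactly when $K\to K'$ is coinitial \cite[\S1.3]{AS2}.
\end{example}

\begin{remark}
If all cells of $\bC$ and $\bD$ are marked, then $L$ is the classifying space and $(L\bC)_{d\up}$ is the homotopy fibre of $LF$. In this case Theorem \ref{thm:B}(2) with $n=0$ recovers Theorem B of \cite{Q,Ceg}. For $n>0$ and 1-categories, it is a Theorem B$_{2n+1}$ in the sense of \cite{DKS}.
\end{remark}

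\section{Zigzags of bounded length}\label{sec:bounded}

We now ask when a finite level is already necessary and sufficient. For $x\in\bD$, let $y(x)=P_{\{x\}}$ be the presheaf associated to $x\colon\ast\to\bD$. Then $T^ny(x)(d)$ is the localized 2-category of zigzags of level $n$ from $d$ to $x$. The lax slice of $x\colon\ast\to L\bD$ under $d$ is $L\bD(d,x)$. By Proposition \ref{prop:universal},
\begin{equation}\label{eq:yoneda}
\Map(y(x)\times\bX,Q)\simeq\Map(\bX,Q(x))\qquad(Q\in\cP).
\end{equation}

\subsection{A criterion for boundedness}

\begin{theorem}\label{thm:depth}
For a decorated 2-category $\bD$ and $n<\omega$, the following are equivalent.
\begin{enumerate}
\item For all decorated functors $\bC\xrightarrow{H}\bE\to\bD$, the functor $LH$ is an equivalence if and only if $(\mathrm A_n)$ holds.
\item For all $d,x\in\bD$, the functor $\varepsilon^n_d\colon T^ny(x)(d)\to L\bD(d,x)$ is an equivalence.
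\item $T^nP$ is local for every $P\in\cP$.
\end{enumerate}
\end{theorem}

We say that $\bD$ has \emph{depth at most $n$} if these conditions hold.

\begin{proof}
By Theorem \ref{thm:B}, (2) says that each $T^ny(x)$ is local. So (3) implies (2). Conversely, by \eqref{eq:yoneda} the objects $y(x)\times\cell_k$ jointly detect equivalences. They therefore generate the presentable $\infty$-category $\cP$ under colimits. Local presheaves are closed under colimits and under $-\times\cell_k$, so (2) implies (3) by Proposition \ref{prop:T}(1).

If (3) holds, then $T^nP\to T^\omega P$ is an equivalence for all $P$. So $(\mathrm A_n)$ is equivalent to $(\mathrm A_\omega)$, and (1) follows from Theorem \ref{thm:A}.

Assume (1), and let $w\colon b\to a$ be marked. Take $\bE=[1]$ with its arrow marked and sent to $w$, and take $\bC=\{0\}$. Then $LH$ is an equivalence. A marked lift of $\bE$ is a cartesian lift of $w$, which is determined by its target. So $P_{\bC}\to P_{\bE}$ is the map $y(w)\colon y(b)\to y(a)$ corepresenting $w^*$. By (1) and Proposition \ref{prop:T}(1), $T^n$ inverts all the maps $y(w)\times\cell_k$.

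By \eqref{eq:yoneda}, the objects which are local for this set of maps are exactly the local presheaves. Since $T^n$ preserves colimits, it inverts every local equivalence \cite[Proposition 5.5.4.15]{HTT}. Using Proposition \ref{prop:T}, we obtain $T^nP\simeq T^n(T^\omega P)\simeq T^\omega P$, which is local.
\end{proof}

\subsection{Three-arrow calculi}

\begin{theorem}\label{thm:three}
Let $\bD$ be an ordinary category whose marked morphisms form a subcategory $W$. Suppose that there are subcategories $U,V\subset W$ containing the isomorphisms, with the following properties.
\begin{enumerate}
\item[(i)] Pushouts of maps in $U$ along arbitrary maps exist and lie in $U$.
\item[(ii)] Pullbacks of maps in $V$ along arbitrary maps exist and lie in $V$.
\item[(iii)] There is a factorization $w=vu$ with $u\in U$ and $v\in V$, functorial in $w\in\bW$.
\end{enumerate}
Then $\bD$ has depth at most $2$. If $U=W$, or if $V=W$ and $U$ consists of the isomorphisms, then $\bD$ has depth at most $1$.
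\end{theorem}

\begin{proof}
Here $t_!$ is an ordinary left Kan extension. Let $J(d)$ be the category of diagrams $d\to a\xleftarrow{w}b$ with $w\in W$. For a presheaf of spaces $P$, we find that $TP(d)$ is the colimit of $P(b)$ over $J(d)^{\op}$. Equivalently, it is the classifying space of the right fibration over $J(d)$ with fibres $P(b)$. We call this the $\infty$-category of elements.

\emph{Step 1: $TP$ inverts $U$.} Let $u\colon d'\to d$ be in $U$. The functor $u^*\colon J(d)\to J(d')$ has the left adjoint
\[
(d'\to a\leftarrow b)\longmapsto(d\to d\amalg_{d'}a\leftarrow b).
\]
Both functors, the unit and the counit are the identity on $b$. The adjunction therefore lifts to the $\infty$-categories of elements, and $TP(u)$ is an equivalence.

\emph{Step 2: if $P$ inverts $U$, then $TP$ inverts $V$.} Let $J_V(d)\subset J(d)$ be the full subcategory where $w\in V$. Property (iii) gives a functor $\rho\colon J(d)\to J_V(d)$ and a transformation $\id\Rightarrow\rho$ whose $b$-components lie in $U$. Since $P$ inverts these, both $\rho$ and the transformation lift to the $\infty$-categories of elements. So $TP(d)$ is also the colimit over $J_V(d)^{\op}$.

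Let $V_{/d}\subset\bD_{/d}$ be the full subcategory on the maps in $V$. Define $\eta_d\colon V_{/d}\to J_V(d)$ by $(b\to d)\mapsto(d=d\leftarrow b)$. It has the right adjoint $(d\to a\leftarrow b)\mapsto(d\times_ab\to d)$. The opposite of a left adjoint is cofinal, so $\eta_d$ identifies $TP(d)$ with the colimit of $P$ over $(V_{/d})^{\op}$.

Now let $v\colon d'\to d$ be in $V$. Composition $v_!\colon V_{/d'}\to V_{/d}$ is left adjoint to pullback, so it also induces an equivalence on these colimits. Finally, $v$ gives a transformation $\eta_{d'}\Rightarrow v^*\eta_dv_!$ of functors $V_{/d'}\to J(d')$ which is the identity on $b$. These two functors thus induce homotopic maps on colimits. By two-out-of-three, $TP(v)$ is an equivalence.

The two steps show that $T^2y(x)$ inverts $U$ and $V$, and hence $W$. If $U=W$, then $Ty(x)$ is local by Step 1. If $V=W$ and $U$ consists of the isomorphisms, then $Ty(x)$ is local by Step 2. We conclude by Theorems \ref{thm:B} and \ref{thm:depth}.
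\end{proof}

Taking $U$ and $V$ to be the trivial cofibrations and the trivial fibrations proves Theorem \ref{thm:introbounded}(1). The bound on the depth is optimal.

\begin{example}
Let $\bD$ be the six-element lattice generated by $0<b<d<1$, $0<x<a<1$ and $b<a$. It has a model structure whose non-identity weak equivalences are $b\to d$ and $x\to a$. The cofibrations are all maps except $0\to d$ and $b\to d$. The fibrations are all maps except $x\to a$ and $x\to1$. The only non-trivial factorizations needed are $0\to b\to d$ and $x\to a\to1$.

The zigzag $d\leftarrow b\to a\leftarrow x$ gives a morphism $d\to x$ in $L\bD$. But there is no zigzag $d\to a_1\xleftarrow{\sim}b_1\to x$, since $a_1\in\{d,1\}$ forces $b_1\in\{b,d,1\}$. So this model category has depth exactly $2$.
\end{example}

\subsection{The hierarchy does not collapse}

In both examples below, $\bD$ is a finite poset with contractible nerve and all arrows marked, and $F$ is the inclusion of an element $c$. Thus $LF$ is an equivalence. The presheaf $P_{\bD}$ is terminal, hence local, so $T^nP_{\bD}$ is terminal too. Therefore $(\mathrm A_n)$ holds exactly when the poset of zigzags
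\[
d\le a_1\ge b_1\le\cdots\le a_n\ge b_n\le c,
\]
ordered componentwise, is weakly contractible for every $d$.

\begin{example}[$(\mathrm A_{n+1})$ does not imply $(\mathrm A_n)$]
Let $\bD$ be the fence $x_0>x_1<x_2>\cdots<x_{2n+2}$, and let $c=x_0$. Put $I_m=\{x_l\in\bD\mid l\le m\}$. We claim that $T^ky(c)$ is contractible on $I_{2k+1}$ and empty elsewhere. This is clear for $k=0$.

Given the claim for $k$, the space $T^{k+1}y(c)(d)$ is the classifying space of the poset of pairs $(a,b)$ with $d\le a\ge b$ and $b\in I_{2k+1}$. The projection to $a$ is a cocartesian fibration with fibres $\bD_{\le a}\cap I_{2k+1}$. Each fibre is a segment of the fence, and it is non-empty exactly when $a\in I_{2k+2}$. Non-empty segments are contractible, so the space is equivalent to the segment $\bD_{\ge d}\cap I_{2k+2}$. This is non-empty exactly when $d\in I_{2k+3}$, which proves the claim.

Hence $(\mathrm A_{n+1})$ holds, while $(\mathrm A_n)$ fails at $d=x_{2n+2}$.
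\end{example}

\begin{example}[No finite level suffices]
Choose two points $p,q$ on the boundary of a disc. Join them by four arcs which meet only at their ends, two of which make up the boundary. Subdivide each arc by a midpoint. This gives a regular cell decomposition with $6$ vertices, $8$ edges and $3$ faces. Let $\bD$ be its poset of cells, whose nerve is a disc. Let $r$ and $r'$ be the two outer faces, and take $c=r$.

The only cells below both $r$ and $r'$ are $p$ and $q$. The only cells above both $p$ and $q$ are the three faces.

Fix $n\ge1$ and take $d=p$. Put $b_0=p$ and $a_{n+1}=r$. Let $z$ be the zigzag in which $b_0,\dots,b_n$ alternate between $p$ and $q$, and $a_1,\dots,a_{n+1}$ alternate between $r$ and $r'$. We show that $z$ is comparable to no other zigzag $z'=(a'_l,b'_l)$.
\begin{itemize}
\item Suppose $z'\ge z$. Then $a'_l=a_l$ by maximality. So $b'_l$ lies below both $r$ and $r'$, and $b'_l\ge b_l$ forces $b'_l=b_l$.
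\item Suppose $z'\le z$. Then $b'_l=b_l$ by minimality. So $a'_l$ lies above both $p$ and $q$, and $a'_l\le a_l$ forces $a'_l=a_l$.
\end{itemize}
Thus $z$ is an isolated point. The zigzag with all $a_l$ and $b_l$ ($l\ge1$) equal to $r$ is a different point, so the poset of zigzags is disconnected.

Hence $(\mathrm A_n)$ fails for every finite $n\ge1$, and by Theorem \ref{thm:A} also for $n=0$. This proves Theorem \ref{thm:introbounded}(2).
\end{example}

\end{document}
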